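\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\def\C{\mathbb C}
\def\UU{\mathcal U}
\def\FF{\mathcal F}
\def\VV{\mathbb V}
\def\ee{\mathbf e}
\def\ff{\mathbf f}
\def\kk{\mathbf k}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\zz{\mathbf z}
\def\tr{{\rm tr}}
\def\wt{{\rm wt}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Dual polar graphs, isotropic flags, and tensor powers of the quantum algebra $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
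In this paper we relate (i) the dual polar graphs; (ii) the flags of isotropic subspaces; (iii) the tensor powers of $U_q(\mathfrak{sl}_2)$.
Worawannotai showed that the subconstituent algebra of a dual polar graph at a vertex is generated by its center and a homomorphic image of $U_q(\mathfrak{sl}_2)$.
We replace the vertex by an arbitrary flag of $n$ isotropic subspaces, and prove the same statement for the resulting algebra $T$ and $U_q(\mathfrak{sl}_2)^{\otimes n}$.
We then list all the irreducible $T$-modules and find their multiplicities, for all six families of dual polar graphs and every finite field.
For a single vertex this gives the multiplicities and the dimension of $T$ in closed form.
Finally we prove a converse: a sequence of diagonal matrices is tied to the adjacency matrix by such an action of $U_q(\mathfrak{sl}_2)^{\otimes n}$ only if it comes from an isotropic flag.
\end{abstract}

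\section{Introduction}

This paper concerns the actions of a quantum group on the functions on a dual polar graph. Our starting point is a theorem of Worawannotai \cite{wor}, in which the action is attached to a base vertex. We find all the objects that can play the role of this vertex, and for each one we decompose the standard module completely. We define the objects first and then state the results.

Let $b$ be a prime power and put $q=\sqrt b>1$. Let $U$ be a vector space over $\mathbb F_b$ that carries one of the following forms of Witt index $D\geq 1$ \cite[Section~9.4]{bcn}.
\begin{center}
\begin{tabular}{c|cccccc}
form & $C_D(b)$ & $B_D(b)$ & $D_D(b)$ & $^2D_{D+1}(b)$ & $^2A_{2D}(q)$ & $^2A_{2D-1}(q)$\\ \hline
$e$ & $1$ & $1$ & $0$ & $2$ & $3/2$ & $1/2$
\end{tabular}
\end{center}
By an {\it isotropic} subspace we mean one on which the form is identically zero. The {\it dual polar graph} $\Gamma$ has as vertex set $X$ the isotropic subspaces of dimension $D$, and its distance function is $\partial(y,z)=D-\dim(y\cap z)$. Let $A$ be the adjacency matrix, acting on the {\it standard module} $V=\C^X$. Put
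\[
\beta=b^e,\qquad h=\frac{1-\beta}{b-1},\qquad \kappa=\frac{\beta q^D}{b-1},\qquad \upsilon=-\frac{q^D}{b-1}.
\]
By \cite[Theorem~9.4.3]{bcn} the eigenvalues of $A$ are $\theta_i=h+\kappa q^{D-2i}+\upsilon q^{2i-D}$ $(0\leq i\leq D)$. Let $E_i$ be the primitive idempotent for $\theta_i$.

\begin{definition}\rm \cite{kassel}
The algebra $\UU=U_q(\mathfrak{sl}_2)$ has generators $\ee,\ff,\kk^{\pm1}$ and relations $\kk\ee=q^2\ee\kk$, $\kk\ff=q^{-2}\ff\kk$, $\ee\ff-\ff\ee=(\kk-\kk^{-1})/(q-q^{-1})$. Its coproduct sends
\[
\kk\mapsto\kk\otimes\kk,\qquad \ee\mapsto 1\otimes\ee+\ee\otimes\kk,\qquad \ff\mapsto\kk^{-1}\otimes\ff+\ff\otimes1 .
\]
The equitable generators \cite{itw} are
\[
\xx=\kk^{-1}+(q-q^{-1})\ff,\qquad \yy=\kk^{-1}-(q^2-1)\kk^{-1}\ee,\qquad \zz=\kk .
\]
In $\UU^{\otimes n}$ a subscript $j$ refers to the $j$th factor, and $\Delta:\UU\to\UU^{\otimes n}$ is the iterated coproduct.
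\end{definition}

\begin{definition}\rm
For an isotropic subspace $s$ and $y\in X$ put $\partial_s(y)=\dim s-\dim(y\cap s)$. Let $K(s)$ be the diagonal matrix with $(y,y)$-entry $b^{-\partial_s(y)}$. A {\it flag} $\FF$ is a chain $0=s_0\subseteq s_1\subseteq\cdots\subseteq s_n$ of isotropic subspaces. We write
\[
m_j=\dim s_j-\dim s_{j-1},\qquad N=D-\dim s_n,\qquad K_j=K(s_j).
\]
Let $T=T(\FF)$ be the algebra generated by $A,K_1,\ldots,K_n$. The {\it position} of $y\in X$ is the sequence $(i_1,\ldots,i_n)$ with $i_j=\partial_{s_j}(y)-\partial_{s_{j-1}}(y)$.
\end{definition}

If $n=1$ and $s_1$ is a vertex $x$, then $T$ is the subconstituent algebra $T(x)$. For every flag $T$ is closed under conjugate transpose, so $T$ is semisimple and $V$ is a direct sum of irreducible $T$-modules. Let $W$ be an irreducible $T$-module in $V$. Let $r_j$ and $r_j+d_j$ be the least and the greatest value of $i_j$ on the support of $W$, and let $t$ be least with $E_tW\neq0$. We call $(r_1,\ldots,r_n;d_1,\ldots,d_n;t)$ the {\it type} of $W$, and we put
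\begin{equation}\label{eq:rhosigma}
\rho_j=\sum_{l=1}^j(2r_l+d_l-m_l)\quad(0\leq j\leq n),\qquad \sigma=2t+d_1+\cdots+d_n-D.
\end{equation}
Let $\Xi_j$ and $\Theta$ be the central elements of $T$ that act on each such $W$ as $q^{\rho_j}I$ and $q^\sigma I$. Here is our first main result.

\begin{theorem}\label{thm:action}
For every flag there is a unique $\UU^{\otimes n}$-module structure on $V$ for which
\begin{align}
A&=hI+\kappa\Theta^{-1}\Delta(\xx)+\upsilon\Theta\Delta(\yy),\label{eq:A}\\
K_j&=q^{-\dim s_j}\,\Xi_j^{-1}\zz_1\zz_2\cdots\zz_j\qquad(1\leq j\leq n).\label{eq:K}
\end{align}
The image of $\UU^{\otimes n}$ lies in $T$, and together with $\Theta^{\pm1},\Xi_1^{\pm1},\ldots,\Xi_n^{\pm1}$ it generates $T$. The same assertions hold with $\xx,\yy$ interchanged in {\rm(\ref{eq:A})}.
\end{theorem}

The case of a single vertex is \cite[Theorems~1.7--1.9]{wor}, where $\Theta=\Upsilon\Psi^{-1}$ and $\Xi_1=\Upsilon\Psi$. That paper does not determine which irreducible modules occur. Our second main result does this for every flag. Let $\VV_d$ be the irreducible $\UU$-module on which $\kk$ has eigenvalues $q^d,q^{d-2},\ldots,q^{-d}$.

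\begin{theorem}\label{thm:class}
An irreducible $T$-module is determined up to isomorphism by its type, and as a $\UU^{\otimes n}$-module it is $\VV_{d_1}\otimes\cdots\otimes\VV_{d_n}$. A sequence of integers $(r_1,\ldots,r_n;d_1,\ldots,d_n;t)$ is the type of an irreducible $T$-module if and only if {\rm(i), (ii)} hold below.
\begin{enumerate}
\item[\rm(i)] $r_j\geq0$, $d_j\geq0$, $r_j+d_j\leq m_j$ and $\rho_j\geq0$ for $1\leq j\leq n$.
\item[\rm(ii)] $-N\leq\sigma\leq N+\min\{\rho_n,2e\}$.
\end{enumerate}
\end{theorem}

To give the multiplicities we need some notation. Put $\langle k\rangle=\prod_{i=1}^k(b^i-1)$. For integers $\sigma,k\geq0$ and $\rho=\sigma+2k$ define
\begin{equation}\label{eq:g}
g(\rho,\sigma)=\beta^{2k}\,b^{\binom\sigma2+k(k+\sigma-1)}\,
\frac{\langle\rho\rangle}{\langle k\rangle\langle\sigma\rangle}\,
\frac{(\beta+b^\sigma)\prod_{i=0}^{\sigma-1}(\beta^2-b^i)}{\prod_{i=0}^{\sigma+k}(\beta+b^i)} .
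\end{equation}
For all other pairs of integers put $g(\rho,\sigma)=0$. A {\it word} is a sequence $w=w_1\cdots w_D$ of letters $1,0,-1$, which we write as $+,0,-$. Put $\rho_a(w)=w_1+\cdots+w_a$. Let $\wt(w)$ be the product over $1\leq a\leq D$ of the following factors, in which $\rho=\rho_{a-1}(w)$:
\[
1\ \mbox{ if } w_a=+,\qquad b^\rho\ \mbox{ if } w_a=0,\qquad b^{\rho-1}(b^\rho-1)\ \mbox{ if } w_a=-.
\]
Thus $\wt(w)>0$ if all $\rho_a(w)\geq0$, and $\wt(w)=0$ otherwise. Cut $w$ into consecutive blocks of lengths $m_1,\ldots,m_n,N$, and let $\ell_j$ be the number of letters $0$ in block $j$. Let $\nu(\ell,a)$ be the coefficient of $\lambda^a$ in $(\lambda+\lambda^{-1})^\ell$. Our third main result is as follows.

\begin{theorem}\label{thm:mult}
For each type in Theorem \ref{thm:class}, the multiplicity in $V$ is
\begin{equation}\label{eq:mult}
\sum_{w}\sum_{\tau=0}^{2e}\wt(w)\,g(\rho_D(w),\tau)\,\nu(\ell_{n+1},\sigma-\tau)\prod_{j=1}^n\bigl(\nu(\ell_j,d_j)-\nu(\ell_j,d_j+2)\bigr),
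\end{equation}
where $w$ runs over the words of length $D$ with $\rho_{\dim s_j}(w)=\rho_j$ for $1\leq j\leq n$.
\end{theorem}

For a vertex the answer is simpler. We write $\gauss{a}{c}$ for the Gaussian coefficient with base $b$, taken to be $0$ unless $0\leq c\leq a$.

\begin{theorem}\label{thm:vertex}
Let $x\in X$. There is an irreducible $T(x)$-module with endpoint $r$, dual endpoint $t$ and diameter $d\geq0$ if and only if
\[
t\leq r\leq D-d,\qquad 0\leq 2t+d-D\leq 2e .
\]
With $\rho=2r+d-D$ and $\sigma=2t+d-D$, its multiplicity in $V$ is
\[
g(\rho,\sigma)\left(\gauss Dr\gauss r\rho-\gauss D{r-1}\gauss{r-1}\rho\right).
\]
The dimension of $T(x)$ is the coefficient of $\lambda^D$ in
$\displaystyle\frac{1+\lambda+\cdots+\lambda^{2e}}{(1-\lambda^2)(1-\lambda)^4}$.
\end{theorem}

Our last main result says that Theorem \ref{thm:action} extends to no other diagonal matrices.

\begin{theorem}\label{thm:conv}
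For invertible diagonal matrices $K_1,\ldots,K_n\in{\rm Mat}_X(\C)$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There exist a $\UU^{\otimes n}$-module structure on $V$ and mutually commuting automorphisms $\Theta,\Xi_1,\ldots,\Xi_n$ of this module such that {\rm(\ref{eq:A})} holds and $K_j=\Xi_j^{-1}\zz_1\cdots\zz_j$ for $1\leq j\leq n$.
\item[\rm(ii)] There is a flag such that $K_j$ is a scalar multiple of $K(s_j)$ for $1\leq j\leq n$.
\end{enumerate}
\end{theorem}

We now compare these theorems with earlier work. For a vertex, the thinness and the intersection numbers of the irreducible modules go back to Terwilliger \cite[Example~6.1]{ter3}. Bernard, Cramp\'e and Vinet \cite{bcv} found the triples $(r,t,d)$ and their multiplicities for $C_D(b)$ with $b$ prime, using the characters of an abelian group of automorphisms. Terwilliger \cite{nucleus} described the span of the modules with $r+t+d=D$ for the nonbipartite dual polar graphs. Stanton \cite{stanton} had earlier decomposed the eigenspaces under a maximal parabolic subgroup for three families of groups. Theorem \ref{thm:vertex} therefore overlaps with \cite{bcv,stanton,nucleus}, but it treats all six families at once.

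For $n=1$ our algebra is an instance of Suzuki's algebra of a vertex subset \cite{suzuki}; the subsets that arise are descendents in the sense of Tanaka \cite{tanaka}. If $n=2$ and $s_1$ is a hyperplane of a vertex $s_2$, then $T$ is the generalized Terwilliger algebra of Lee and Tanaka \cite{lt}, who described its primary module. Theorems \ref{thm:class} and \ref{thm:mult} give all its irreducible modules. The idea of using a flag as a base is due to Watanabe \cite{wat}, who treated a complete flag in a subspace lattice. To our knowledge, Theorems \ref{thm:action}--\ref{thm:mult} for general flags and Theorem \ref{thm:conv} are new.

The sections are arranged in this way. In Sections 2, 3 we obtain relations for one isotropic subspace. In Sections 4, 5 we describe the irreducible $T$-modules and prove Theorem \ref{thm:action}. In Section 6 we compare a flag with its subflags. In Sections 7--9 we prove Theorems \ref{thm:class}--\ref{thm:vertex}. In Section 10 we prove Theorem \ref{thm:conv}.

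\section{Isotropic subspaces}

We start with some standard facts; see \cite[Section~9.4]{bcn} and \cite{taylor}. The graph $\Gamma$ is distance-regular with
\[
c_i=\frac{b^i-1}{b-1},\qquad a_i=(\beta-1)c_i,\qquad b_i=\frac{\beta(b^D-b^i)}{b-1}.
\]
For an isotropic subspace $s$ let $X_s$ be the set of vertices that contain $s$. The space $s^\perp/s$ carries a form of the same family, of Witt index $D-\dim s$, and the subgraph on $X_s$ is its dual polar graph. For Witt index $0$ this graph is a single vertex. The members of $X_s$ have intersection $s$, the maximum of $\partial_s$ is $\dim s$, and $|X_s|=\beta+1$ if $\dim s=D-1$. A flag is {\it complete} whenever $n=D$ and all $m_j=1$. By Witt's theorem the isometry group of $U$ is transitive on the complete flags.

\begin{lemma}\label{lem:gate}
Let $s$ be isotropic and $y\in X$. Then $\pi_s(y)=s+(y\cap s^\perp)$ is in $X_s$, and
\[
\partial(y,x)=\partial_s(y)+\partial(\pi_s(y),x)\qquad(x\in X_s).
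\]
Thus $\partial_s(y)$ is the distance from $y$ to $X_s$, and it is attained only at $\pi_s(y)$.
\end{lemma}
\begin{pf}
We have $s\cap y^\perp=s\cap y$ since $y$ is maximal. So the pairing of $y$ with $s$ has rank $\partial_s(y)$, and $\dim(y\cap s^\perp)=D-\partial_s(y)$. Hence the isotropic subspace $\pi_s(y)$ has dimension $D$. For $x\in X_s$ we have $x\cap\pi_s(y)=s+(x\cap y)$, which has dimension $\dim(x\cap y)+\partial_s(y)$.
\end{pf}

Since $a_1=\beta-1$, the common neighbors of adjacent vertices $y,z$ are the other members of $X_{y\cap z}$. Since $c_2=b+1$, the common neighbors of vertices $y,z$ at distance $2$ are the vertices $\pi_p(z)$, where $p$ runs over the $b+1$ hyperplanes of $y$ that contain $y\cap z$. Here $y\cap\pi_p(z)=p$.

\begin{lemma}\label{lem:local}
Let $s$ be isotropic, and let $y,z\in X$ satisfy $\partial_s(z)=\partial_s(y)+1$.
\begin{enumerate}
\item[\rm(i)] If $\partial(y,z)=1$, then $\partial_{s'}(u)=\partial_{s'}(y)+1$ for all isotropic $s'\supseteq s$ and all $u\in X_{y\cap z}$ other than $y$.
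\item[\rm(ii)] If $\partial(y,z)=2$, then exactly one common neighbor $u$ of $y,z$ has $\partial_s(u)=\partial_s(y)$. The other $b$ have $\partial_s(u)=\partial_s(z)$.
\end{enumerate}
\end{lemma}
\begin{pf}
Put $w=y\cap z$.

(i) There is $v\in s$ with $y=w+\mathbb F_bv$, so $\dim(y\cap s')=\dim(w\cap s')+1$. If $u=w+\mathbb F_bv'$ with $v'\in s'$, then $y+u$ is isotropic, which is impossible. So $u\cap s'=w\cap s'$.

(ii) Let $\bar s$ be the image of $s\cap w^\perp$ in $w^\perp/w$. For $u\in X_w$ we have $\dim((u/w)\cap\bar s)=\dim(u\cap s)-\dim(w\cap s)$. So we may assume that $D=2$ and $y\cap z=0$. The hypothesis excludes $s=y$. Hence $p=y\cap s$ has dimension $1$ and $z\cap s=0$. On a common neighbor, $\partial_s$ takes one of the two stated values, and the common neighbor that contains $p$ meets $s$. Suppose that another common neighbor $u$ contains a nonzero $v\in s$. Then $v\notin y$, while $v$ is orthogonal to $p+(y\cap u)=y$. This contradicts the maximality of $y$.
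\end{pf}

\section{The matrices $L,F,R,K$ for an isotropic subspace}

In this section we extend the relations of \cite[Theorem~1.10]{wor} from vertices to isotropic subspaces, adapting the argument of \cite[Section~26]{wor}. Put
\[
\gamma=\frac{\beta b^D}{b-1},\qquad \vartheta(\xi)=\kappa q^{-\xi}+\upsilon q^{\xi}\qquad(\xi\in\mathbb R).
\]
Since $\kappa>0>\upsilon$, the map $\vartheta:\mathbb R\to\mathbb R$ is a decreasing bijection. Note that $\theta_i=h+\vartheta(2i-D)$.

\begin{definition}\label{def:level}\rm
A {\it level function} is a map $f:X\to\mathbb Z$ with minimum $0$ whose values at adjacent vertices differ by at most $1$. Let $K$ be the diagonal matrix with entries $b^{-f(y)}$. Write $A=L+F+R$, where $L,F,R$ retain the entries $A_{yz}$ for which $f(z)-f(y)$ is $1,0,-1$ respectively. Put
\[
G=F-hI,\qquad H=I-\gamma^{-1}(LR-bRL).
\]
We call $f$ {\it admissible} whenever $LG=bGL$ and $LH=b^2HL$.
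\end{definition}

We have $L^t=R$, $KL=bLK$ and $KR=b^{-1}RK$. The matrices $G,H$ are symmetric and commute with $K$. Suppose $LG=bGL$. Transposing gives $GR=bRG$, so $KG$ commutes with $A$, and $G$ commutes with $H$. If also $LH=b^2HL$, then in the same way $K^2H$ commutes with $A$.

The next lemma uses the device of averaging dual adjacency matrices over a subset, as in \cite{lt,tanaka}.

\begin{lemma}\label{lem:tri}
For isotropic $s$ we have $E_iK(s)E_j=0$ whenever $|i-j|>1$.
\end{lemma}
\begin{pf}
First let $s=x$ be a vertex. For $D\geq3$ the assertion is the $Q$-polynomial property, because $K(x)$ is a linear combination of $I$ and the dual adjacency matrix \cite[Lemma~16.5]{wor}. For $D=2$, the intersection numbers show that $(A-\theta_1I)K(x)\mathbf 1$ is a multiple of the all-ones vector $\mathbf 1$, so $E_2K(x)E_0=0$. For $D\leq1$ there is nothing to prove. For general $s$, Lemma \ref{lem:gate} and the distance-regularity of $X_s$ show that $K(s)$ is a scalar multiple of $\sum_{x\in X_s}K(x)$.
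\end{pf}

\begin{proposition}\label{prop:adm}
For isotropic $s$ the function $\partial_s$ is admissible.
\end{proposition}
\begin{pf}
The equation $LG=bGL$ means $LF-bFL=(\beta-1)L$. The $(y,z)$-entry of each side is zero unless $\partial_s(z)=\partial_s(y)+1$ and $\partial(y,z)\leq2$. In that case Lemma \ref{lem:local} shows that the $(y,z)$-entries of $LF,FL,L$ are $\beta-1,0,1$ if $\partial(y,z)=1$, and $b,1,0$ if $\partial(y,z)=2$. So $LG=bGL$.

Put $B=A-hI$, $\varrho=\beta b^{D-2}(b+1)^2$ and
\[
S=B^2K-(b+b^{-1})BKB+KB^2-\varrho K .
\]
For all $\xi$ we have $\vartheta(\xi)^2-(b+b^{-1})\vartheta(\xi)\vartheta(\xi+2)+\vartheta(\xi+2)^2=\varrho$. By this and Lemma \ref{lem:tri}, $E_iSE_j=0$ for $i\neq j$. So $S$ commutes with $A$. Substitute $B=L+G+R$ and move $K$ to the right. The terms in $L^2$ and $R^2$ cancel, and using $LG=bGL$, $GR=bRG$ we get
\[
S=-b^{-1}(b-1)^2KGB+(1-b^{-2})S'K,\qquad S'=LR-b^2RL-(b+1)\gamma I.
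\]
Hence $S'K$ commutes with $A$. It also commutes with $K$, and therefore with $L$. This says $LS'=bS'L$. Expanding shows that $LS'-bS'L=-\gamma(LH-b^2HL)$, and the result follows.
\end{pf}

\section{The structure of an irreducible $T$-module}

Fix a flag. The projections onto the positions are polynomials in $K_1,\ldots,K_n$, so they lie in $T$. By Lemma \ref{lem:local}(i), the positions of adjacent vertices are either equal, or differ by $1$ in a single coordinate. Hence
\[
A=hI+G+\sum_{j=1}^n(L_j+R_j),
\]
where $G$ preserves the position, $L_j$ lowers $i_j$ by $1$, and $R_j=L_j^t$ raises $i_j$ by $1$. These matrices are in $T$. We mark the matrices of Definition \ref{def:level} for $\partial_{s_j}$ by a superscript $(j)$. Then
\[
L^{(j)}=\sum_{l\leq j}L_l,\qquad R^{(j)}=\sum_{l\leq j}R_l,\qquad G^{(j)}=G+\sum_{l>j}(L_l+R_l).
\]
Define
\begin{gather*}
C=K_nG,\qquad Z_j=K_j^2H^{(j)},\\
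\tilde L_j=K_{j-1}L_j,\qquad \tilde R_j=K_{j-1}R_j,\qquad \tilde K_j=K_{j-1}^{-1}K_j.
\end{gather*}
In particular $K_0=Z_0=I$.

\begin{lemma}\label{lem:comm}
The following {\rm(i)--(iii)} hold.
\begin{enumerate}
\item[\rm(i)] For $j\neq l$, each of $\tilde L_j,\tilde R_j,\tilde K_j$ commutes with each of $\tilde L_l,\tilde R_l,\tilde K_l$.
\item[\rm(ii)] $L_jR_j-bR_jL_j=\gamma(H^{(j-1)}-H^{(j)})$ for $1\leq j\leq n$.
\item[\rm(iii)] $C,Z_1,\ldots,Z_n$ are central in $T$.
\end{enumerate}
\end{lemma}
\begin{pf}
In $L^{(j)}G^{(j)}=bG^{(j)}L^{(j)}$, sort the terms by their effect on the position. This gives
\begin{equation}\label{eq:cross}
L_jL_l=bL_lL_j,\qquad L_jR_l=bR_lL_j\qquad(j<l).
\end{equation}
For $j<l$ we also have $K_{l-1}L_j=bL_jK_{l-1}$, so $L_j$ commutes with $\tilde L_l,\tilde R_l$. By transposition so does $R_j$. The matrix $K_{j-1}$ commutes with $\tilde L_l,\tilde R_l$, and each $\tilde K_l$ depends only on $i_l$. This proves (i).

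By transposition, the second equation in (\ref{eq:cross}) holds for all $j\neq l$. Therefore $H^{(j)}=I-\gamma^{-1}\sum_{l\leq j}(L_lR_l-bR_lL_l)$, which gives (ii). This formula also shows that $Z_j$ preserves positions, as does $C$. Both commute with $A$ by Proposition \ref{prop:adm}, so (iii) holds.
\end{pf}

\begin{proposition}\label{prop:box}
Let $W$ be an irreducible $T$-module. Then $Z_j$ acts on $W$ as the scalar $z_j=b^{-\dim s_j-\rho_j}$. There is $v\in W$ such that the vectors
\[
v_{a}=\tilde R_1^{a_1}\cdots\tilde R_n^{a_n}v\qquad(0\leq a_j\leq d_j)
\]
form a basis for $W$. The vector $v_a$ has position $(r_1+a_1,\ldots,r_n+a_n)$. Moreover $\tilde R_jv_a=0$ if $a_j=d_j$, and
\begin{equation}\label{eq:lower}
\tilde L_jv_a=\gamma z_{j-1}\frac{(b^{a_j}-1)(1-b^{a_j-1-d_j})}{b-1}\,v_{a-\epsilon_j},
\end{equation}
where $\epsilon_j$ is the $j$th unit vector.
\end{proposition}
\begin{pf}
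By Schur's lemma $Z_j$ acts as some scalar $z_j$, with $z_0=1$. Choose a nonzero $v\in W$ supported on a single position $(r_1,\ldots,r_n)$, with $\sum r_j$ least. Then $\tilde L_jv=0$ for all $j$. Let $d_j$ be greatest with $\tilde R_j^{d_j}v\neq0$. By Lemma \ref{lem:comm}(ii),
$\tilde L_j\tilde R_j-b\tilde R_j\tilde L_j=\gamma(z_{j-1}-z_j\tilde K_j^{-2})$ on $W$. Induction on $k$ gives
\[
\tilde L_j\tilde R_j^kv=\gamma\,\frac{b^k-1}{b-1}\,(z_{j-1}-z_jb^{2r_j+k-1})\,\tilde R_j^{k-1}v\qquad(k\geq1).
\]
Taking $k=d_j+1$ we find $z_j=b^{-2r_j-d_j}z_{j-1}$. This gives the value of $z_j$, and with Lemma \ref{lem:comm}(i) it gives (\ref{eq:lower}). The coefficient in (\ref{eq:lower}) is nonzero for $1\leq a_j\leq d_j$, so each $v_a$ is nonzero. The $v_a$ have distinct positions, so they are linearly independent. Their span is invariant under $K_j^{\pm1},L_j,R_j$ and $G=CK_n^{-1}$, so it is $W$. It follows that the present $r_j,d_j$ are those of Section 1.
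\end{pf}

The matrix $C$ is real and symmetric. So there is a unique real $\sigma$ such that
\begin{equation}\label{eq:C}
C=q^{-\dim s_n-\rho_n}\,\vartheta(\sigma)I\qquad\mbox{on }W.
\end{equation}
For the moment we take (\ref{eq:C}) as the definition of $\sigma$, and we define $\Theta$ accordingly. In Lemma \ref{lem:sigma} we show that this agrees with (\ref{eq:rhosigma}).

\section{Two $\UU^{\otimes n}$-module structures on the standard module}

Abbreviate $\kk_{[j]}=\kk_1\cdots\kk_j$. By the formulas for the coproduct, (\ref{eq:A}) says that
\begin{equation}\label{eq:expand}
A-hI=(\kappa\Theta^{-1}+\upsilon\Theta)\kk_{[n]}^{-1}
+\beta q^{D-1}\Theta^{-1}\sum_{j=1}^n\kk_{[j-1]}^{-1}\ff_j
+q^D\Theta\sum_{j=1}^n\kk_{[j]}^{-1}\ee_j .
\end{equation}
Put $\hat K_j=q^{\dim s_j}\Xi_jK_j$. By Proposition \ref{prop:box} and (\ref{eq:C}),
\begin{equation}\label{eq:HG}
H^{(j)}=\hat K_j^{-2},\qquad G=(\kappa\Theta^{-1}+\upsilon\Theta)\hat K_n^{-1}.
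\end{equation}

\begin{lemma}\label{lem:hom}
There is an algebra homomorphism $\UU^{\otimes n}\to T$ that sends
\[
\kk_j\mapsto\hat K_{j-1}^{-1}\hat K_j,\qquad
\ee_j\mapsto q^{-D}\Theta^{-1}\hat K_jL_j,\qquad
\ff_j\mapsto\beta^{-1}q^{1-D}\Theta\hat K_{j-1}R_j .
\]
It satisfies {\rm(\ref{eq:A}), (\ref{eq:K})}.
\end{lemma}
\begin{pf}
Up to central factors the three images are $\tilde K_j$, $\tilde K_j\tilde L_j$, $\tilde R_j$. So images with different subscripts commute, and the relations for $\kk_j\ee_j$ and $\kk_j\ff_j$ hold. By Lemma \ref{lem:comm}(ii) and (\ref{eq:HG}),
\begin{align*}
\ee_j\ff_j-\ff_j\ee_j&=\beta^{-1}q^{1-2D}\hat K_{j-1}\hat K_j(L_jR_j-bR_jL_j)\\
&=\frac{\hat K_{j-1}\hat K_j(\hat K_{j-1}^{-2}-\hat K_j^{-2})}{q-q^{-1}}=\frac{\kk_j-\kk_j^{-1}}{q-q^{-1}}.
\end{align*}
We have $\kk_{[j]}=\hat K_j$, which is (\ref{eq:K}). The three parts on the right of (\ref{eq:expand}) are $G$, $\sum R_j$ and $\sum L_j$, so (\ref{eq:A}) holds.
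\end{pf}

\begin{lemma}\label{lem:eig}
For real $\sigma$, the element $\kappa q^{-\sigma}\xx+\upsilon q^\sigma\yy$ has on $\VV_d$ the $d+1$ distinct eigenvalues $\vartheta(\sigma-d+2i)$, $0\leq i\leq d$.
\end{lemma}
\begin{pf}
By \cite[Lemma~4.2]{itw}, $\VV_d$ has a basis in which $\xx$ is diagonal with entries $q^{d-2i}$ and $\yy$ is triangular with diagonal entries $q^{2i-d}$.
\end{pf}

\begin{lemma}\label{lem:sigma}
Let $W$ be an irreducible $T$-module and put $d=d_1+\cdots+d_n$. Then $W\cong\VV_{d_1}\otimes\cdots\otimes\VV_{d_n}$, the eigenvalues of $A$ on $W$ are $\theta_t,\ldots,\theta_{t+d}$, and $\sigma=2t+d-D$. The type of $W$ determines $W$ up to isomorphism.
\end{lemma}
\begin{pf}
By (\ref{eq:A}), (\ref{eq:K}) the $\UU^{\otimes n}$-module $W$ is irreducible. The vector $v$ of Proposition \ref{prop:box} satisfies $\ee_jv=0$ and $\kk_jv=q^{d_j}v$, and the first assertion follows. By the Clebsch--Gordan formula \cite[Section~VII.7]{kassel}, under $\Delta(\UU)$ the module $W$ is a sum of modules $\VV_{d-2l}$ with $l\geq0$, and $\VV_d$ occurs. So by Lemma \ref{lem:eig} the eigenvalues of $A$ on $W$ are $h+\vartheta(\sigma-d+2i)$, $0\leq i\leq d$. The greatest of these is $\theta_t$, so $\sigma-d=2t-D$. The last assertion follows from Proposition \ref{prop:box} and (\ref{eq:C}).
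\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:action}]
Lemmas \ref{lem:hom} and \ref{lem:sigma} give a module structure with image in $T$. The assertion about generators follows from (\ref{eq:A}), (\ref{eq:K}).

Now take any module structure that satisfies (\ref{eq:A}), (\ref{eq:K}). By (\ref{eq:K}) the actions of the $\kk_j$ are determined and commute with $\Theta$. The $2n+1$ terms on the right of (\ref{eq:expand}) lie in distinct common eigenspaces for conjugation by $\kk_1,\ldots,\kk_n$. So each term is determined, and hence so are the actions of $\ee_j,\ff_j$.

Replacing $\ee_j,\ff_j$ by $\upsilon\kappa^{-1}\Theta^2\ee_j$, $\kappa\upsilon^{-1}\Theta^{-2}\ff_j$ gives the structure with $\xx,\yy$ interchanged. The same arguments apply to it.
\end{pf}

The following corollary extends \cite[Theorem~1.6]{wor}.

\begin{corollary}
If $n=1$, then $A,K_1$ induce on each irreducible $T$-module a Leonard system of dual $q$-Krawtchouk type.
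\end{corollary}
\begin{pf}
On such a module $A=h+\kappa'\xx+\upsilon'\yy$ and $K_1=\kappa^*\zz$, with $\kappa',\upsilon',\kappa^*$ nonzero. Their eigenvalues are $h+\kappa'q^{d-2i}+\upsilon'q^{2i-d}$ and $\kappa^*q^{d-2i}$, and these are simple. By Lemma \ref{lem:tri} each map is tridiagonal in an eigenbasis of the other. The two tridiagonal matrices are irreducible, because the maps are self-adjoint and the module is irreducible. So we have a Leonard system.

Assume $d\geq1$. By (\ref{eq:HG}) we have $a_0=h+(\kappa'+\upsilon')q^{-d}$. So $\varphi_1=\kappa'\kappa^*q^{d-1}(q-q^{-1})(q^{-d}-q^d)$ by \cite[Lemma~9.5]{wor}. This is the value required in \cite[Definition~11.1]{wor}. By \cite[Theorem~7.1]{wor}, the eigenvalue sequences and $\varphi_1$ determine the whole parameter array.
\end{pf}

\begin{note}\label{note:adm}\rm
For $n=1$, the proofs from Lemma \ref{lem:comm} through Lemma \ref{lem:sigma} use only that $\partial_{s_1}$ is admissible. They apply to any admissible level function $f$, with $\max f$ in place of $\dim s_1$.
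\end{note}

\section{Removing a member of the flag}

Let $\FF'$ be obtained from $\FF$ by removing $s_j$, and put $T'=T(\FF')\subseteq T$. We allow the flag with $n=0$. Its algebra is generated by $A$, and its irreducible modules are the lines in the spaces $E_tV$, with $\sigma=2t-D$.

\begin{lemma}\label{lem:branch}
For $l\neq j$ the matrix $\Xi_l$ attached to $s_l$ is the same for $\FF$ and $\FF'$. For an irreducible $T$-module $W$ the following hold.
\begin{enumerate}
\item[\rm(i)] Let $j<n$. Then $\Theta$ is the same for $\FF$ and $\FF'$. The $T'$-module $W$ decomposes according to the decomposition of the $\UU$-module $\VV_{d_j}\otimes\VV_{d_{j+1}}$.
\item[\rm(ii)] Let $j=n$. Then $W$ is the sum of $d_n+1$ irreducible $T'$-modules. These have the same $r_l,d_l$ $(l<n)$ as $W$, and their values of $\sigma$ are $\sigma-d_n+2i$, $0\leq i\leq d_n$.
\end{enumerate}
\end{lemma}
\begin{pf}
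The matrix $Z_l$ depends only on $s_l$, and it determines $\Xi_l$ by Proposition \ref{prop:box}.

(i) The matrices $C,\Xi_n$ depend only on $s_n$, and they determine $\Theta$. By the uniqueness in Theorem \ref{thm:action}, the action for $\FF'$ is obtained from the action for $\FF$ through the coproduct in the factors $j,j+1$. Since $\Theta,\Xi_l$ are scalars on $W$, the $T'$-submodules of $W$ are its $\UU^{\otimes(n-1)}$-submodules.

(ii) Write $W=W'\otimes\VV_{d_n}$. The matrices $L_l,R_l,K_l$ $(l<n)$ act on the factor $W'$ only, and they act irreducibly there. On $W$ we have
\[
G^{(n-1)}=G+L_n+R_n=\hat K_{n-1}^{-1}(\kappa q^{-\sigma}\xx_n+\upsilon q^\sigma\yy_n).
\]
So each eigenvector $u$ from Lemma \ref{lem:eig} gives an irreducible $T'$-module $W'\otimes u$. Its value of $\sigma$ is read from (\ref{eq:HG}).
\end{pf}

\begin{lemma}\label{lem:avg}
Let $\FF'$ be any flag, let $\Pi\in T(\FF')$, and let $J\subseteq\{0,1\}^D$. For a complete flag $\FF$ that refines $\FF'$, let $P_\FF$ be the diagonal projection onto the vertices whose position is in $J$. Let $\bar P$ be the average of $P_\FF$ over all such $\FF$. Then $\tr(\Pi P_\FF)=\tr(\Pi\bar P)$.
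\end{lemma}
\begin{pf}
The isometries that fix $\FF'$ commute with $\Pi$, and they are transitive on the complete flags that refine $\FF'$. So $\tr(\Pi P_\FF)$ does not depend on $\FF$.
\end{pf}

\section{Complete flags}

In this section and the next the flag is complete. To an irreducible $T$-module we attach the word $w$ with $w_j=\rho_j-\rho_{j-1}$. The possibilities are as follows.
\begin{center}
\begin{tabular}{c|ccc}
$w_j$ & $+$ & $0$ & $-$\\ \hline
$(r_j,d_j)$ & $(1,0)$ & $(0,1)$ & $(0,0)$\\
values of $i_j$ & $1$ & $0,1$ & $0$
\end{tabular}
\end{center}
Fix $b$ and the family of the form. Let $\mu(w,\sigma)$ be the multiplicity of the module with data $w,\sigma$ for the graph whose diameter is the length of $w$; it is $0$ if there is no such module. For the empty word $\mu(\emptyset,\sigma)=\delta_{\sigma,0}$. We drop $\sigma$ from the notation when it is fixed.

\begin{lemma}\label{lem:first}
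For every word $w$ we have $\mu({-}w)=0$ and $\mu(0w)=\mu(w)$.
\end{lemma}
\begin{pf}
The vertices with $i_1=0$ form the set $X_{s_1}$. Each has a neighbor outside this set, by comparison of valencies. By Lemma \ref{lem:gate} each vertex outside has exactly one neighbor inside. So $R_1$ is injective on $\C^{X_{s_1}}$, and no word that occurs begins with $-$.

Consider the dual polar graph on $X_{s_1}$ with the complete flag $\{s_j/s_1\}_{j\geq2}$. Its matrices are the restrictions of $G$ and of $K_j,L_j,R_j$ $(j\geq2)$. Decompose $V$ into irreducible $T$-modules $W$. Then $\C^{X_{s_1}}$ is the direct sum of the spaces $W\cap\C^{X_{s_1}}$, and such a space is nonzero exactly when the word of $W$ has the form $0w$. By Proposition \ref{prop:box} it is then an irreducible module with word $w$. It has the same $\sigma$ as $W$ by (\ref{eq:C}), because the function $q^{-D}\vartheta$ does not depend on $D$.
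\end{pf}

\begin{lemma}\label{lem:exch}
For all words $w,w'$,
\begin{gather*}
\mu(w\,{+}0\,w')=b\,\mu(w\,0{+}\,w'),\qquad \mu(w\,0{-}\,w')=b\,\mu(w\,{-}0\,w'),\\
\mu(w\,{+}{-}\,w')=b\,\mu(w\,{-}{+}\,w')+(b-1)\,\mu(w\,00\,w').
\end{gather*}
\end{lemma}
\begin{pf}
Let the two displayed letters occupy places $j,j+1$ and have sum $\delta$. Let $\FF'$ be obtained by removing $s_j$. The words $w,w'$ and the number $\delta$ fix $\rho_l$ for $l\neq j$. For $l\neq j,j+1$ fix a value of $i_l$ allowed by the letter in place $l$, and require $i_j+i_{j+1}=1$. Together with $\sigma$, these choices specify a common eigenspace of $\Theta$ and the $\Xi_l,K_l$ $(l\neq j)$. By Lemma \ref{lem:branch} the projection $\Pi$ onto this eigenspace is in $T(\FF')$.

Let $P$ be the projection onto the vertices with $i_j=0$. There are $b+1$ choices for $s_j$. A vertex $y$ with $i_j+i_{j+1}=1$ has $i_j=0$ for exactly one of them, namely $s_{j-1}+(y\cap s_{j+1})$. By Lemma \ref{lem:avg}, $\tr\,\Pi=(b+1)\tr(\Pi P)$. Therefore the part of $\Pi V$ with $(i_j,i_{j+1})=(1,0)$ has $b$ times the dimension of the part with $(i_j,i_{j+1})=(0,1)$.

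We count these dimensions with Proposition \ref{prop:box}. A module with the given $w,w',\delta,\sigma$ contributes $1$ to the first part if its middle letters are ${+}0$, $0{-}$, ${+}{-}$ or $00$. It contributes $1$ to the second part if they are $0{+}$, ${-}0$, ${-}{+}$ or $00$. There are no other contributions. The cases $\delta=1,-1,0$ give the three equations.
\end{pf}

Relations of this shape are familiar from the matrix ansatz for exclusion processes \cite{dehp}, and as in that theory they are solved by weighted lattice paths. Put $g'(\rho,\sigma)=\mu({+}^\rho,\sigma)$, where ${+}^\rho$ is the word of $\rho$ letters $+$. Put $g'(\rho,\sigma)=0$ for $\rho<0$.

\begin{proposition}\label{prop:paths}
For every word $w$ of length $D$ we have $\mu(w,\sigma)=\wt(w)\,g'(\rho_D(w),\sigma)$.
\end{proposition}
\begin{pf}
The right-hand side satisfies the equations of Lemma \ref{lem:first}. It also satisfies those of Lemma \ref{lem:exch}. The first two are immediate, and the third is the identity
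\[
b^\rho(b^{\rho+1}-1)=b\cdot b^{\rho-1}(b^\rho-1)+(b-1)b^{2\rho}.
\]
Order the words by length, and then lexicographically with $-<0<+$. If some letter of $w$ exceeds the next one, then Lemma \ref{lem:exch} expresses $\mu(w)$ by means of earlier words. Otherwise $w$ begins with $-$ or $0$, and Lemma \ref{lem:first} applies, or else $w={+}^D$ and the two sides agree by definition. The result follows by induction.
\end{pf}

\section{The scalars $g(\rho,\sigma)$}

We now average over the last member of the flag, and deduce that $g'=g$.

\begin{lemma}\label{lem:rec}
For integers $\rho\geq0$ and $\sigma$,
\begin{equation}\label{eq:rec}
\begin{split}
g'(\rho+1,\sigma)={}&\beta b^{\rho-1}(b^\rho-1)\,g'(\rho-1,\sigma)
+b^\rho\,\frac{\beta(b^{\sigma+1}-1)}{\beta+b^{\sigma+1}}\,g'(\rho,\sigma+1)\\
&+b^\rho\,\frac{\beta^2-b^{\sigma-1}}{\beta+b^{\sigma-1}}\,g'(\rho,\sigma-1).
\end{split}
\end{equation}
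\end{lemma}
\begin{pf}
Take $D=\rho+1$, and let $\FF'$ be obtained by removing $s_D$. Let $\Pi\in T'$ be the projection onto the span of the irreducible $T'$-modules with the given $\sigma$ and with $r_l=1$ for all $l<D$. Let $P$ be the projection onto the vertices with $i_D=0$. There are $\beta+1$ choices for $s_D$. A vertex $y$ has $i_D=0$ for exactly one of them, namely $\pi_{s_{D-1}}(y)$. By Lemma \ref{lem:avg} the matrix $Q=\Pi((\beta+1)P-I)\in T$ has trace $0$.

We compute this trace on each irreducible $T$-module, using Lemma \ref{lem:branch}(ii). It is $-1$ for the data ${+}^{\rho+1},\sigma$, and it is $\beta$ for the data ${+}^\rho{-},\sigma$. The only other modules on which $\Pi$ is nonzero have data ${+}^\rho0,\tau$ with $\tau=\sigma\pm1$.

Such a module has dimension $2$. Its two irreducible $T'$-submodules are the eigenlines of $A-hI$, with eigenvalues $\vartheta(\tau\pm1)$. Let $\Pi_\pm$ be the corresponding projections and put $p_\pm=\tr(\Pi_\pm P)$. On this module $P$ has rank $1$, and $\tr((A-hI)P)=q^{-1}\vartheta(\tau)$ by (\ref{eq:HG}). So
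\[
p_++p_-=1,\qquad p_+\vartheta(\tau+1)+p_-\vartheta(\tau-1)=q^{-1}\vartheta(\tau).
\]
The solution is $p_+=\beta/(\beta+b^\tau)$ and $p_-=b^\tau/(\beta+b^\tau)$. Hence the trace of $Q$ on the module is
\begin{align*}
(\beta+1)p_--1&=\frac{\beta(b^{\sigma+1}-1)}{\beta+b^{\sigma+1}}&&\mbox{if }\tau=\sigma+1,\\
(\beta+1)p_+-1&=\frac{\beta^2-b^{\sigma-1}}{\beta+b^{\sigma-1}}&&\mbox{if }\tau=\sigma-1.
\end{align*}
Adding these traces, with the multiplicities from Proposition \ref{prop:paths}, gives (\ref{eq:rec}).
\end{pf}

\begin{proposition}\label{prop:g}
We have $g'=g$. Moreover $g(\rho,\sigma)>0$ if $0\leq\sigma\leq\min\{\rho,2e\}$ and $\sigma\equiv\rho\pmod2$, and $g(\rho,\sigma)=0$ otherwise.
\end{proposition}
\begin{pf}
The second assertion is clear from (\ref{eq:g}), since $\beta^2=b^{2e}$ and $2e$ is a nonnegative integer. We have $g(0,\sigma)=\delta_{\sigma,0}$, so it remains to show that $g$ satisfies (\ref{eq:rec}).

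If $g(\rho+1,\sigma)=0$, then each term on the right is zero. For $\sigma=-1$ and $\sigma=2e+1$ this uses the factors $b^{\sigma+1}-1$ and $\beta^2-b^{\sigma-1}$. Otherwise write $\rho+1=\sigma+2k$, $u=b^k$, $v=b^\sigma$. By (\ref{eq:g}) the three terms on the right, divided by $g(\rho+1,\sigma)$, are
\[
\frac{(u-1)(\beta+uv)}{\beta(u^2v-1)},\qquad
\frac{uv(u-1)(\beta^2-v)}{\beta(\beta+v)(u^2v-1)},\qquad
\frac{u(v-1)(\beta+uv)}{(\beta+v)(u^2v-1)} .
\]
This includes the cases $k=0$ and $\sigma=0$. The three fractions have sum $1$, because
\begin{multline*}
(u-1)(\beta+uv)(\beta+v)+uv(u-1)(\beta^2-v)+\beta u(v-1)(\beta+uv)\\
=\beta(\beta+v)(u^2v-1),
\end{multline*}
as one sees by comparing the coefficients of $1,\beta,\beta^2$.
\end{pf}

\section{The irreducible $T$-modules and their multiplicities}

We return to an arbitrary flag.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:mult}]
An index with $m_j=0$ has $r_j=d_j=0$ and may be ignored. Refine the flag to a complete flag. By Propositions \ref{prop:paths} and \ref{prop:g}, the module with data $w,\tau$ has multiplicity $\wt(w)g(\rho_D(w),\tau)$. We restrict this module to $T$ with Lemma \ref{lem:branch}.

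First remove the $N$ members above $s_n$, starting at the top. Each letter $0$ splits a module in two and changes $\sigma$ by $\pm1$, and the other letters leave $\sigma$ unchanged. So the value $\sigma$ is reached $\nu(\ell_{n+1},\sigma-\tau)$ times. Next remove the other added members. Block $j$ then gives the $\UU$-module $\VV_1^{\otimes\ell_j}$, which contains $\VV_{d_j}$ exactly $\nu(\ell_j,d_j)-\nu(\ell_j,d_j+2)$ times. The values of $\rho$ at $s_1,\ldots,s_n$ do not change. So (\ref{eq:mult}) is the multiplicity for every sequence of integers $(r_1,\ldots,r_n;d_1,\ldots,d_n;t)$ with all $d_j\geq0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:class}]
In view of Lemma \ref{lem:sigma}, we only need to decide when (\ref{eq:mult}) is nonzero. All its terms are nonnegative. Between given nonnegative values of $\rho$ at the two ends of a block, the number of letters $0$ is greatest when $\rho$ moves monotonically, and then $\rho$ stays nonnegative. The parity of this number does not depend on the choice of the block.

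For $j\leq n$ the parity is that of $d_j$, by (\ref{eq:rhosigma}). So the first $n$ blocks can be chosen with positive factors if and only if $\rho_j\geq0$ and $d_j\leq m_j-|\rho_j-\rho_{j-1}|$ for all $j$. For $d_j\geq0$ this is condition (i).

By (\ref{eq:rhosigma}) we have $\sigma\equiv\rho_n+N\pmod2$. So the last block and $\tau$ can be chosen with positive factors if and only if
\begin{equation}\label{eq:last}
|\rho_n-\rho|+|\sigma-\tau|\leq N\quad\mbox{for some $\rho,\tau$ with $g(\rho,\tau)>0$}.
\end{equation}
Since $0\leq\tau\leq\min\{\rho,2e\}$, condition (\ref{eq:last}) implies (ii). Conversely assume (ii), and let $\tau$ be the integer in $[0,\min\{\rho_n,2e\}]$ nearest to $\sigma$. Then $|\sigma-\tau|\leq N$. If $\tau\equiv\rho_n\pmod 2$, then (\ref{eq:last}) holds with $\rho=\rho_n$. If not, then $|\sigma-\tau|\leq N-1$ by parity, and (\ref{eq:last}) holds with $\rho=\rho_n+1$.
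\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:vertex}]
The first assertion is Theorem \ref{thm:class} with $n=1$ and $N=0$.

Fix $\rho,\sigma$. Let $\Pi_i\in T(x)$ be the projection onto the vectors supported at distance $i$ from $x$ on which $\Xi_1=q^\rho$ and $\Theta=q^\sigma$. For a complete flag with $s_D=x$, let $P$ be the projection onto the position $(0,\ldots,0,1,\ldots,1)$ with $i$ entries $1$. A vertex $y$ has this position if and only if $y\cap x=s_{D-i}$. So $\tr\,\Pi_i=\gauss Di\tr(\Pi_iP)$ by Lemma \ref{lem:avg}.

The words of positive weight that contribute to $\tr(\Pi_iP)$ consist of $D-i$ letters $0$, followed by an arrangement of $\rho$ letters $+$ and $i-\rho$ letters $0$. The weight of such a word is $b^a$, where $a$ counts the pairs in which a $+$ precedes a $0$. These weights have sum $\gauss i\rho$. Hence $\tr\,\Pi_i=\gauss Di\gauss i\rho g(\rho,\sigma)$.

An irreducible $T(x)$-module with these $\rho,\sigma$ and endpoint $r'$ occupies the distances $r',\ldots,D+\rho-r'$. So for $2i\leq D+\rho$, the number $\tr\,\Pi_i$ counts those with $r'\leq i$. The required multiplicity is therefore $\tr\,\Pi_r-\tr\,\Pi_{r-1}$.

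Finally, through $\rho=\sigma+2k$ the types correspond to the solutions of $D=\sigma+2k+2l+d$ in nonnegative integers with $\sigma\leq2e$. The dimension of $T(x)$ is the sum of $(d+1)^2$ over these solutions. Since $\sum_d(d+1)^2\lambda^d=(1+\lambda)/(1-\lambda)^3$, we get the stated generating function.
\end{pf}

\section{A characterization of the isotropic flags}

In this section we prove Theorem \ref{thm:conv}. The main step is a converse to Proposition \ref{prop:adm}.

\begin{proposition}\label{prop:conv}
Every admissible level function $f$ is equal to $\partial_s$ for some isotropic subspace $s$.
\end{proposition}
\begin{pf}
Put $d=\max f$ and $Y=f^{-1}(0)$. We may assume $d\geq1$. We apply Note \ref{note:adm} to the algebra generated by $A,K$. Since $E_0$ has rank $1$, some irreducible module $W$ contains the all-ones vector. Then $W$ contains the characteristic vectors of the $d+1$ level sets, so $W$ has type $(0;d;0)$ and these vectors form a basis. By Lemma \ref{lem:sigma} we have $d\leq D$ and $\sigma=d-D$.

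It follows that a vertex of level $i$ has constant numbers $c'_i,a'_i,b'_i$ of neighbors of levels $i-1,i,i+1$. By (\ref{eq:lower}) and (\ref{eq:HG}),
\[
a'_i=h+q^{2i-d}\vartheta(d-D),\qquad b'_{i-1}c'_i=\gamma\,\frac{(b^i-1)(1-b^{i-1-d})}{b-1}.
\]
The last expression is nonzero for $1\leq i\leq d$, so $f$ is the distance to $Y$. Together with $c'_0=0$ and $a'_i+b'_i+c'_i=\theta_0$, these equations determine all of $a'_i,b'_i,c'_i$ from $d$. They therefore determine $|Y|$. The same equations hold for $\partial_s$ whenever $\dim s=d$, so $|Y|=|X_s|$ for every such $s$. They also give
\[
a'_0=\beta\,\frac{b^{D-d}-1}{b-1},\qquad c'_1=1.
\]
Since $c'_1=1$,
\begin{equation}\label{eq:closed}
\mbox{a vertex with two neighbors in $Y$ belongs to $Y$.}
\end{equation}

Fix $y\in Y$. Let $\mathcal H$ be the set of hyperplanes $p$ of $y$ with $X_p\subseteq Y$. By (\ref{eq:closed}), $y\cap u\in\mathcal H$ for every neighbor $u\in Y$ of $y$. So $a'_0=\beta|\mathcal H|$.

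Let $p,p'$ be distinct members of $\mathcal H$, and choose $u\in X_p$ and $u'\in X_{p'}$ other than $y$. By the description of common neighbors in Section 2, $\partial(u,u')=2$ and $u\cap u'=p\cap p'$. Let $y'\neq y$ be a common neighbor of $u,u'$. Then $y'\in Y$ and $y'\supseteq p\cap p'$. If $y'$ were adjacent to $y$, it would contain both $p$ and $p'$, which is impossible. So $y\cap y'=p\cap p'$. The common neighbors of $y,y'$ are in $Y$ by (\ref{eq:closed}). Hence $\mathcal H$ contains every hyperplane of $y$ through $p\cap p'$.

Thus $\mathcal H$ is a subspace of the dual projective space of $y$. In other words, it is the set of hyperplanes that contain some subspace $s\subseteq y$. The value of $a'_0$ gives $\dim s=d$. The neighbors of $y$ in $X_s$ are in $Y$. A vertex of $X_s$ at distance $i\geq2$ from $y$ has $c_i\geq2$ neighbors in $X_s$ at distance $i-1$ from $y$. So $X_s\subseteq Y$ by (\ref{eq:closed}) and induction. The two sets have the same size, so $Y=X_s$ and $f=\partial_s$.
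\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:conv}]
(ii)$\Rightarrow$(i) Apply Theorem \ref{thm:action} and rescale the $\Xi_j$.

(i)$\Rightarrow$(ii) Fix $j$. Let $\ee,\ff,\kk$ act on $V$ through the coproduct in the first $j$ factors, and put
\[
L=q^D\Theta\kk^{-1}\ee,\qquad R=\beta q^{D-1}\Theta^{-1}\ff,\qquad G=A-hI-L-R.
\]
By (\ref{eq:expand}) we have $G=\kk^{-1}M$, where $M$ involves only $\Theta^{\pm1}$ and the last $n-j$ factors. So $M$ commutes with $\ee,\ff,\kk,\Theta,\Xi_j$. Consequently
\[
K_jL=bLK_j,\qquad K_jG=GK_j,\qquad K_jR=b^{-1}RK_j .
\]
The $(y,z)$-entries of $L,G,R$ therefore vanish unless $(K_j)_{yy}/(K_j)_{zz}$ is $b,1,b^{-1}$ respectively. In particular one of these ratios occurs on each edge. Since $\Gamma$ is connected, $K_j$ is a scalar multiple of the matrix $K$ of a level function $f_j$, and $L,G,R$ are the matrices of Definition \ref{def:level} for $f_j$.

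The relations of $\UU$ give $LG=bGL$ and
\[
LR-bRL=\beta q^{2D-1}\kk^{-1}(\ee\ff-\ff\ee)=\gamma(I-\kk^{-2}).
\]
So $H=\kk^{-2}$ and $LH=b^2HL$. By Proposition \ref{prop:conv}, $f_j=\partial_{s_j}$ for an isotropic subspace $s_j$.

Let $j<n$. The above matrix $L$ also satisfies $K_{j+1}L=bLK_{j+1}$. So a step along an edge that lowers $\partial_{s_j}$ also lowers $\partial_{s_{j+1}}$. No such step starts in $X_{s_{j+1}}$, whereas one starts at each vertex outside $X_{s_j}$. Hence $X_{s_{j+1}}\subseteq X_{s_j}$, and taking the intersection of the members of each set gives $s_j\subseteq s_{j+1}$.
\end{pf}

\end{document}
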